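# Gravitational Entanglement of Trapped Particles: Exact Limits for Arbitrary States in the Presence of Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two masses that become entangled through their mutual attraction would give evidence that gravity is not classical. This work determines the largest rate at which two trapped particles with linearized gravitational coupling can gain entanglement of formation. All states are admitted, together with local quantum memories, measurements and feedback. The rate is found exactly for given position and momentum variances, or given mean energy, at every strength of white force noise. Gaussian states attain it, so non-Gaussian states cannot raise it. Near the critical bath temperature it vanishes quadratically, up to a logarithm. The first-order bound of Tokarska and Dragan is also made exact at all times for covariance matrices in standard form, and is shown to fail for other Gaussian states.

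## I. Introduction

Local operations and classical communication (LOCC) cannot create entanglement. Entanglement between masses coupled only by gravity has therefore been proposed as a test of its quantum character [1,2], and trapped particles are a natural platform for the test [3,4]. Because the coupling is so weak, it matters how much can be gained by a good choice of state and protocol.

Tokarska and Dragan [5] studied this question for Gaussian states without noise. To first order in the dimensionless coupling $\varepsilon$, they found that the symplectic eigenvalue governing the negativity decreases by at most a fraction $\varepsilon$. Their derivation assumes an initial covariance matrix in standard form. Optimal noiseless rates within the class of pure Gaussian states had been obtained by Kraus *et al.* [6].

Two kinds of result apply beyond Gaussian states. First, sufficiently strong force noise makes the linearized dynamics reproducible by LOCC [7–9]. This gives a threshold, but not the rate below it. Second, Panwar and Chaturvedi [10] found the noiseless entangling capacity of the full Newtonian potential for masses confined to two balls, with unlimited energy. With noise, their upper and lower bounds do not meet, and they leave the exact effect of an energy budget open.

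The present work treats noise and finite energy together for the system of Ref. [5]. Two particles of mass $m$ occupy traps of frequency $\omega_0$ a distance $d$ apart:

$$
H=\sum_{i=1,2}\left(\frac{p_i^2}{2m}+\frac{m\omega_0^2x_i^2}{2}\right)-\frac{Gm^2}{|d+x_1-x_2|}. \tag{1}
$$

As in Ref. [5], the potential is expanded to second order. Let $g$ be the resulting coupling rate and $\Gamma$ the noise rate. Let $V_q$ and $V_k$ bound the time-averaged dimensionless variances of position and momentum. The main result is that the largest gain of entanglement of formation in time $t$, over all states and all LOCC control, is exactly $Rt$, where

$$
\boxed{\;R=2V_q\max_{\substack{r\ge0\\ \cosh r\le2\sqrt{V_qV_k}}}\left(g-\Gamma e^{r}\right)\tanh r\,\ln\coth\frac r2\;} \tag{2}
$$

and the maximized expression is understood to vanish at $r=0$.

Section II introduces the dynamics and the entanglement measures. Section III gives the exact form of the bound of Ref. [5]. Section IV shows that local squeezing violates that bound and finds states with the rate (2). Section V proves that no state does better, and Section VI collects the conclusions.

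## II. Time evolution

Put $\omega^2=\omega_0^2-2Gm/d^3$. Let $q_i$ be the displacement from equilibrium in units of $\sqrt{\hbar/m\omega}$, and let $k_i$ be its conjugate momentum, so that $[q_i,k_j]=i\delta_{ij}$. Up to a constant, the expansion of Eq. (1) is

$$
\frac H\hbar=\frac\omega2\sum_i(q_i^2+k_i^2)+g\,q_1q_2,\qquad g=\varepsilon\omega,\qquad \varepsilon=\frac{2Gm}{d^3\omega^2}<1. \tag{3}
$$

Independent white random forces on the particles lead to the master equation

$$
\dot\rho=\mathcal L\rho=-\frac i\hbar[H,\rho]-\frac\Gamma2\sum_i[q_i,[q_i,\rho]]. \tag{4}
$$

This is the model of Ref. [9], in which friction is neglected. For a bath of temperature $T$ and damping rate $\gamma$, one has $\Gamma=2\gamma k_BT/\hbar\omega$. Thus

$$
\frac\Gamma g=\frac T{T_c},\qquad k_BT_c=\frac{\hbar Gm}{\gamma d^3}. \tag{5}
$$

For $\Gamma=0$, the normal modes $q_\pm=(q_1\pm q_2)/\sqrt2$, $k_\pm=(k_1\pm k_2)/\sqrt2$ evolve with the symplectic matrices

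$$
S_\pm=\begin{bmatrix}\cos\omega_\pm t&\frac{\omega}{\omega_\pm}\sin\omega_\pm t\\[2pt]-\frac{\omega_\pm}{\omega}\sin\omega_\pm t&\cos\omega_\pm t\end{bmatrix},\qquad \omega_\pm=\omega\sqrt{1\pm\varepsilon}. \tag{6}
$$

Applying $S_-$ to both normal modes is the same as applying it to each particle. For the purposes of entanglement, the evolution is therefore equivalent to $N=S_-^{-1}S_+$ acting on the $+$ mode alone.

In the normal-mode basis, let the covariance matrix $\sigma$ have diagonal blocks $\sigma_\pm$ and off-diagonal block $C$. The vacuum has $\sigma=\mathbb 1/2$. A Gaussian state has logarithmic negativity $E_{\mathcal N}=\max(0,-\log_2\nu)$, where $\nu\le\nu'$ are the positive roots of [11]

$$
\nu^4-4\Delta\nu^2+16\det\sigma=0. \tag{7}
$$

In terms of the blocks $\sigma_{ij}$ in the particle basis, $\Delta=\det\sigma_{11}+\det\sigma_{22}-2\det\sigma_{12}$. Changing basis gives

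$$
\Delta=\operatorname{tr}(\sigma_+\operatorname{adj}\sigma_-)+2\det C-(C_{12}-C_{21})^2, \tag{8}
$$

where adj denotes the adjugate.

General states are described by the entanglement of formation $E_F$, measured in nats. It is the infimum of the average entanglement entropy $S(\psi)$ over all pure-state ensembles, including continuous ones. Three known facts will be used.

1. In infinite dimensions, $E_F$ is convex, lower semicontinuous in trace norm, and nonincreasing on average under LOCC [12].

2. A two-mode Gaussian state with $\sigma_{11}=\sigma_{22}$ and $\nu=e^{-r}\le1$ has $E_F=s(r)$ [13], where
$$
s(r)=\cosh^2\tfrac r2\,\ln\cosh^2\tfrac r2-\sinh^2\tfrac r2\,\ln\sinh^2\tfrac r2. \tag{9}
$$

3. For two-mode Gaussian states, $E_F$ equals the entanglement cost. Equivalently, $E_F(\rho^{\otimes n})=nE_F(\rho)$ [14].

The third fact is needed only to show that the bound is sharp at finite times when $\Gamma>0$.

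## III. Thermal and standard-form states

We begin with $\Gamma=0$ and the initial states of Ref. [5]. In the basis $(q_1,k_1,q_2,k_2)$ they have

$$
\sigma(0)=\begin{bmatrix}a&0&c_1&0\\0&a&0&c_2\\c_1&0&b&0\\0&c_2&0&b\end{bmatrix}. \tag{10}
$$

Let $\kappa=\|N\|\ge1$ be the operator norm of $N$. For all these states, all $t$ and all $\varepsilon<1$,

$$
\frac{\nu(t)}{\nu(0)}\ge\frac1{\kappa(t)}\ge\sqrt{\frac{1-\varepsilon}{1+\varepsilon}}. \tag{11}
$$

To prove this, put $\bar a=(a+b)/2$. Initially $\sigma_\pm=\operatorname{diag}(\bar a\pm c_1,\bar a\pm c_2)$ and $C=\frac{a-b}2\mathbb 1$. Let $B_1\ge B_2$ be the two numbers $(\bar a+c_1)(\bar a-c_2)$ and $(\bar a+c_2)(\bar a-c_1)$. Then $\Delta(0)=B_1+B_2+(a-b)^2/2$.

At time $t$, the trace in Eq. (8) is the sum of the squared singular values of $(\operatorname{adj}\sigma_-)^{1/2}N\sigma_+^{1/2}$. Their product is $B_1B_2$, and the larger is at most $\kappa^2B_1$. Since $\det C$ is unchanged,

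$$
\begin{aligned}
\Delta(t)&\le\kappa^2B_1+\kappa^{-2}B_2+\tfrac12(a-b)^2\\
&\le\frac{\kappa^2+\kappa^{-2}}2\,\Delta(0)+\frac{\kappa^2-\kappa^{-2}}2\,(B_1-B_2).
\end{aligned} \tag{12}
$$

Direct expansion gives an identity that also underlies the argument of Ref. [5]:

$$
\Delta(0)^2-4\det\sigma-(B_1-B_2)^2=(a-b)^2\left[(a+b)^2-(c_1+c_2)^2\right]. \tag{13}
$$

The right side is nonnegative because $\sigma_\pm>0$. Hence $4(B_1-B_2)\le\nu'(0)^2-\nu(0)^2$, and Eq. (12) becomes

$$
\nu(t)^2+\nu'(t)^2\le\kappa^{-2}\nu(0)^2+\kappa^2\nu'(0)^2.
$$

The product $\nu\nu'$ is conserved, so the first inequality in (11) follows. Each $S_\pm$ is a rotation conjugated by $\operatorname{diag}(1,\sqrt{1\pm\varepsilon})$. Therefore $\|S_+\|\le\sqrt{1+\varepsilon}$ and $\|S_-^{-1}\|\le1/\sqrt{1-\varepsilon}$, which gives the second inequality.

For thermal states, $\sigma(0)\propto\mathbb 1$, Eq. (8) yields $\nu(t)=\nu(0)/\kappa(t)$. They are thus optimal in this class at every instant. At fixed $t$ one has $\kappa=1+\varepsilon|\sin\omega t|+O(\varepsilon^2)$, which recovers the bound of Ref. [5].

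## IV. Locally squeezed states

Every two-mode covariance matrix can be brought to the form (10) by local operations. These do not commute with the evolution, however, so Eq. (11) does not extend to all Gaussian states.

For example, let each particle start with covariance matrix $L^2/2$, where $L=\operatorname{diag}(\ell,1/\ell)$ and $\ell\ge1$. Equation (8) gives $\nu(t)=1/\|L^{-1}NL\|$. At $\omega t=\pi$,

$$
\frac{\nu(t)}{\nu(0)}=1-\frac\pi2\left(\ell^2-\ell^{-2}\right)\varepsilon+O(\varepsilon^2). \tag{14}
$$

The first-order bound already fails for $\ell^2=2$, and the exact $\nu(t)$ tends to zero as $\ell\to\infty$. This agrees with the known benefit of local squeezing [3,6]. A general limit must therefore depend on the spread of the state.

For the logarithmic negativity, even such a limit is impossible once non-Gaussian states and memories are allowed. Consider

$$
\sqrt{1-p}\,|\mathrm{vac}\rangle|00\rangle+\sqrt p\,|\ell\rangle|\Phi_D\rangle.
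$$

Here $|\ell\rangle$ is the state above, and $|\Phi_D\rangle$ is maximally entangled on memory levels $1,\dots,D$. A pure state with Schmidt probabilities $\lambda_j$ has $E_{\mathcal N}=2\log_2\sum_j\sqrt{\lambda_j}$. As $D\to\infty$, the gain in $E_{\mathcal N}$ therefore tends to that of $|\ell\rangle$, which can be arbitrarily large. Yet for small $p$ the variances are arbitrarily close to those of the vacuum. For this reason we use $E_F$ from now on.

Now allow $\Gamma\ge0$, and take the pure Gaussian state

$$
\sigma_\pm=\begin{bmatrix}V&\mp\frac12\sinh r\\[2pt]\mp\frac12\sinh r&\dfrac{\cosh^2r}{4V}\end{bmatrix},\qquad C=0,\qquad r>0. \tag{15}
$$

This is a two-mode squeezed state with additional local squeezing, and it has $\nu=e^{-r}$. Each particle has position variance $V$ and momentum variance $\cosh^2r/(4V)$.

Equation (4) preserves Gaussianity and the condition $C=0$. The trap terms do not change $\Delta$ or $\det\sigma$. At $t=0$ the remaining terms give

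$$
\dot\sigma_\pm^{qq}=0,\qquad\dot\sigma_\pm^{qk}=\mp gV,\qquad\dot\sigma_\pm^{kk}=g\sinh r+\Gamma.
$$

Consequently $\dot\Delta=4gV\sinh r+2\Gamma V$ and $\frac{d}{dt}\det\sigma=\Gamma V/2$. Differentiating Eq. (7), with $r(t)=-\ln\nu(t)$, gives

$$
\dot r=\frac{2V(g-\Gamma e^r)}{\cosh r}.
$$

The state remains symmetric, so Eq. (9) applies. Since $s'(r)=\sinh r\,\ln\coth(r/2)$,

$$
\dot E_F(0)=2V(g-\Gamma e^r)\tanh r\,\ln\coth\frac r2. \tag{16}
$$

Setting $V=V_q$ and requiring the momentum variance to be at most $V_k$ produces the rate (2).

## V. General states

Let each particle now have an arbitrary local quantum memory. A protocol starts from any joint state with finite $E_F$. The state evolves under Eq. (4), interrupted by any finite number of instantaneous LOCC channels, whose outcomes may be stored in the memories. The only restriction is on the time-averaged variances:

$$
\frac1{2t}\int_0^t\sum_i\operatorname{Var}q_i\,dt'\le V_q,\qquad\frac1{2t}\int_0^t\sum_i\operatorname{Var}k_i\,dt'\le V_k, \tag{17}
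$$

where $V_qV_k>1/4$. Uninterrupted evolution is a special case.

**For all $t>0$ and $\Gamma\ge0$, every such protocol satisfies**

$$
E_F(t)-E_F(0)\le Rt, \tag{18}
$$

**and the supremum of the left side over protocols equals $Rt$.**

The proof of the inequality has three steps. We bound a scalar function by its tangent, apply that bound along suitably chosen quantum trajectories in finite dimensions, and remove the dimension cutoff. Sharpness is shown afterwards.

**The scalar bound.** Substitute $u=\ln\coth(r/2)$, so that $e^r=\coth(u/2)$, $\cosh r=\coth u$ and $\tanh r=1/\cosh u$. With $y=\tanh^2u$, Eq. (2) reads

$$
R=V_q\sup_{y\ge1/(4V_qV_k)}F(u),\qquad F(u)=\frac{2u}{\cosh u}\left(g-\Gamma\coth\frac u2\right). \tag{19}
$$

Suppose first that $\Gamma<g$. Then $F$ is positive for large $u$ and tends to zero, so the supremum is attained at a finite $u_0$. There $F'(u_0)\le0$, with equality unless $y_0=\tanh^2u_0$ equals $1/(4V_qV_k)$.

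Choose an angle $\theta$ with $\sin\theta=\tanh u_0$ and $\cos\theta=1/\cosh u_0$. Define

$$
g_\theta=g-\Gamma\sin\theta,\qquad\Gamma_\theta=\Gamma(1+\cos\theta),\qquad h(u)=\frac{2u}{\cosh u}\left(g_\theta-\frac{\Gamma_\theta}{\sinh u}\right). \tag{20}
$$

By the Cauchy–Schwarz inequality,

$$
h(u)-F(u)=\frac{2\Gamma u\,(\cosh u-\sin\theta\sinh u-\cos\theta)}{\sinh u\cosh u}\ge0,
$$

with equality at $u_0$. Thus $h$ and $F$ have the same value and slope at $u_0$.

With $z=\tanh u-1/u$, differentiation gives

$$
-\frac{dh}{dy}=u\coth^2u\,\big[z\,(g_\theta\sinh u-\Gamma_\theta)-\Gamma_\theta\coth u\big]. \tag{21}
$$

The function $z$ is increasing, and $z+\coth u>0$. The bracket equals $g_\theta z\sinh u-\Gamma_\theta(z+\coth u)$, so it is negative when $z<0$. It is also negative when $z\ge0$ and $g_\theta\sinh u\le\Gamma_\theta$. On the remaining half-line it increases strictly and without bound. The prefactor also increases there: its derivative is $\coth^2u\,(1-4u/\sinh2u)$, and $z\ge0$ implies $u>1.19$, hence $\sinh2u>4u$.

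As a function of $y$, therefore, $h$ increases up to its only stationary point and is decreasing and concave afterwards. Any tangent of nonpositive slope lies above the whole graph. Taking the tangent at $y_0$ gives

$$
h(u)\le A-\mu\tanh^2u\qquad(u>0), \tag{22}
$$

where $\mu=-dh/dy|_{y_0}\ge0$ and $A=F(u_0)+\mu y_0$. The limit $u\to\infty$ shows that $A\ge\mu$. Either $\mu=0$ or $y_0=1/(4V_qV_k)$, and in both cases

$$
AV_q-\frac{\mu}{4V_k}=R. \tag{23}
$$

If $\Gamma\ge g$, choose $\sin\theta=g/\Gamma$ instead. Then $g_\theta=0$, and Eqs. (22) and (23) hold with $A=\mu=R=0$.

**Finite dimensions.** Let both sides, including their memories, have the same finite dimension. Replace $q_i,k_i$ by arbitrary local Hermitian matrices $Q_i,K_i$, and the trap terms by arbitrary local Hamiltonians. Put $\xi=1/(2V_k)$ and

$$
W(\rho)=\frac12\sum_i\Big(A\operatorname{Var}Q_i+\mu\xi^2\operatorname{Var}K_i+\mu\xi\,\big\langle i[Q_i,K_i]\big\rangle\Big). \tag{24}
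$$

This is a concave function of $\rho$. We show that, for a pure initial state,

$$
E_F(\rho_t)\le E_F(\rho_0)+\int_0^tW(\rho_{t'})\,dt'. \tag{25}
$$

The method is to decompose $\rho_t$ into diffusive quantum trajectories [15]. Such decompositions were used to bound entanglement in Refs. [16,17], where they are adapted to the state. Here a single choice, fixed by $\theta$, serves for all states.

The dissipator in Eq. (4) is generated by the two Lindblad operators $\sqrt{\Gamma/2}\,e^{\mp i\theta/2}(Q_1\pm Q_2)$. Their homodyne unravelling is a process of pure states $P=|\psi\rangle\langle\psi|$ with mean $\rho_t$:

$$
dP=\mathcal LP\,dt+\sqrt\Gamma\,\big(XP\,dZ_1+YP\,dZ_2+\text{h.c.}\big). \tag{26}
$$

Here $X=Q_1-\langle Q_1\rangle_\psi$ and $Y=Q_2-\langle Q_2\rangle_\psi$. The noises are $dZ_{1,2}=(e^{-i\theta/2}dB_+\pm e^{i\theta/2}dB_-)/\sqrt2$, with independent real Brownian motions $B_\pm$. They obey

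$$
|dZ_i|^2=dt,\qquad dZ_i^2=\cos\theta\,dt,\qquad dZ_1dZ_2=-i\sin\theta\,dt,\qquad dZ_1d\bar Z_2=0.
$$

At a given instant, write $|\psi\rangle=\sum_j\sqrt{\lambda_j}\,|j\rangle|j\rangle$ and take all matrix elements in these Schmidt bases. Let $\varrho$ be the reduced state of the first side. Local Hamiltonians do not contribute to its diagonal, and $Q_1Q_2$ differs from $XY$ only by local terms. The drift of $\varrho_{jj}$ is therefore

$$
\sum_l\Big[2g\sqrt{\lambda_j\lambda_l}\,\operatorname{Im}(X_{jl}Y_{jl})-\Gamma(\lambda_j-\lambda_l)|X_{jl}|^2\Big]. \tag{27}
$$

The fluctuating part of $d\varrho_{jl}$ is

$$
\sqrt\Gamma\,\Big[X_{jl}(\lambda_l\,dZ_1+\lambda_j\,d\bar Z_1)+\sqrt{\lambda_j\lambda_l}\;\overline{Y_{jl}}\,(dZ_2+d\bar Z_2)\Big].
$$

Its squared modulus is

$$
\begin{aligned}
|d\varrho_{jl}|^2=\Gamma\,dt\,\Big[&(\lambda_j-\lambda_l)^2|X_{jl}|^2+2(1+\cos\theta)\lambda_j\lambda_l\big(|X_{jl}|^2+|Y_{jl}|^2\big)\\
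&-2\sin\theta\,(\lambda_j-\lambda_l)\sqrt{\lambda_j\lambda_l}\,\operatorname{Im}(X_{jl}Y_{jl})\Big].
\end{aligned} \tag{28}
$$

The entropy is not smooth at zero eigenvalues, so we use $\operatorname{Tr}\phi(\varrho)$ with $\phi(x)=-(x+\delta)\ln(x+\delta)$ and $\delta>0$. Itô's formula gives

$$
d\operatorname{Tr}\phi(\varrho)=\sum_j\phi'(\lambda_j)\,d\varrho_{jj}-\frac12\sum_{j,l}D_{jl}\,|d\varrho_{jl}|^2,\qquad D_{jl}=\int_0^1\frac{dv}{\delta+v\lambda_j+(1-v)\lambda_l}.
$$

The summand in Eq. (27) is antisymmetric in $j,l$, and $\phi'(\lambda_j)-\phi'(\lambda_l)=-D_{jl}(\lambda_j-\lambda_l)$. The terms containing $(\lambda_j-\lambda_l)^2|X_{jl}|^2$ then cancel. The drift of $\operatorname{Tr}\phi(\varrho)$ is $\sum_{j,l}D_{jl}T_{jl}$, with

$$
T_{jl}=-g_\theta(\lambda_j-\lambda_l)\sqrt{\lambda_j\lambda_l}\,\operatorname{Im}(X_{jl}Y_{jl})-\Gamma_\theta\lambda_j\lambda_l\big(|X_{jl}|^2+|Y_{jl}|^2\big). \tag{29}
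$$

As in the noiseless arguments of Refs. [10,18], we estimate this sum one pair of Schmidt coefficients at a time. Put $w_{jl}=(\lambda_j+\lambda_l)/2$ and $\tau_{jl}=(\lambda_j-\lambda_l)/(\lambda_j+\lambda_l)$, with $\tau_{jl}=0$ if both eigenvalues vanish. Then

$$
D_{jl}T_{jl}\le w_{jl}\,(A-\mu\tau_{jl}^2)\,\frac{|X_{jl}|^2+|Y_{jl}|^2}2. \tag{30}
$$

The right side is nonnegative because $A\ge\mu$, so only the case $T_{jl}>0$ needs proof. In that case $\lambda_j$ and $\lambda_l$ are positive and distinct. With $u=\frac12|\ln(\lambda_j/\lambda_l)|$,

$$
|\tau_{jl}|=\tanh u,\qquad\sqrt{\lambda_j\lambda_l}=\frac{w_{jl}}{\cosh u},\qquad D_{jl}\le\frac{u}{w_{jl}\tanh u}.
$$

The inequality $2|\operatorname{Im}(X_{jl}Y_{jl})|\le|X_{jl}|^2+|Y_{jl}|^2$ now gives $D_{jl}T_{jl}\le w_{jl}\,h(u)\,(|X_{jl}|^2+|Y_{jl}|^2)/2$. Equation (22) yields (30).

To sum Eq. (30), use $\sum w_{jl}|X_{jl}|^2=\operatorname{Var}Q_1$. With $\tilde K=K_1-\langle K_1\rangle_\psi$, one also has

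$$
0\le\sum_{j,l}w_{jl}\,|\tau_{jl}X_{jl}-i\xi\tilde K_{jl}|^2=\sum_{j,l}w_{jl}\tau_{jl}^2|X_{jl}|^2+\xi^2\operatorname{Var}K_1+\xi\big\langle i[Q_1,K_1]\big\rangle. \tag{31}
$$

This is a form of the quantum Cramér–Rao inequality [19]. The same relations hold on the second side, so the drift is at most $W(P)$ for every $\delta$.

The stochastic integral has a bounded integrand and hence zero mean. Averaging and using the concavity of $W$ bounds the mean increase of $\operatorname{Tr}\phi(\varrho)$ by $\int W(\rho_{t'})\,dt'$. As $\delta\to0$, $\operatorname{Tr}\phi(\varrho)$ converges uniformly to $S(\psi)$. The trajectories form an ensemble for $\rho_t$, so Eq. (25) follows.

**Removing the cutoff.** First take a pure initial state supported on Fock levels at most $M_0$ and on finitely many memory levels. Compress $q_i$, $k_i$ and the trap Hamiltonians to Fock levels at most $M\ge M_0$. Call the resulting generator $\mathcal L_M$.

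If an operator is supported on levels at most $n$, applying $\mathcal L$ or $\mathcal L_M$ extends its support by at most two levels. It multiplies the trace norm by at most $c(n+2)$, with $c$ independent of $n$ and $M$. Hence

$$
\frac{\|\mathcal L_M^j\rho_0\|_1}{j!}\le(2c)^j(j+1)^{M_0}, \tag{32}
$$

and the same holds for $\mathcal L$. For $t\le1/(4c)$, the Taylor series of the evolutions thus converge uniformly in $M$ and $t$. They still do so after multiplication by an operator quadratic in $q_i,k_i$, which costs only a factor $O(j+M_0)$.

Each term is independent of $M$ once $M$ is large. The truncated states therefore converge to $\rho_t$ in trace norm, and the moments in Eq. (24) converge as well. Lower semicontinuity of $E_F$ gives Eq. (25) for the oscillators, now with $i[q_i,k_i]=-1$.

Next let $\psi$ be any pure state with finite second moments. Truncate it by local projectors onto finitely many Fock and memory levels. This gives normalized states $\psi_n$ with probabilities $p_n\to1$, and LOCC monotonicity gives $p_nS(\psi_n)\le S(\psi)$. The first and second moments converge initially. They also converge at later times, because they obey closed linear equations. Lower semicontinuity again gives Eq. (25).

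For a mixed state, apply this result to the members of a nearly optimal ensemble, and use the convexity of $E_F$ and the concavity of $W$. The time $1/(4c)$ does not depend on the state, so intervals can be concatenated. LOCC channels between them do not increase $E_F$. Equations (17) and (23) finally give

$$
E_F(t)-E_F(0)\le t\left(AV_q+\mu\xi^2V_k-\mu\xi\right)=t\left(AV_q-\frac{\mu}{4V_k}\right)=Rt.
$$

This proves Eq. (18). The argument used only that the trap Hamiltonians are local and quadratic. It therefore also covers released particles, inverted traps and piecewise constant modulation.

**Sharpness.** Choose a state (15) whose variances lie strictly below $V_q$ and $V_k$, and whose rate (16) is as close to $R$ as desired. Store $n$ copies in the memories. Swap each copy onto the particles for a time $t/n$, then swap it back. Condition (17) holds for large $n$. By fact 3 of Section II, the gain is

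$$
n\big[s(r(t/n))-s(r(0))\big]\;\longrightarrow\;t\,\dot E_F(0).
$$

The supremum is therefore $Rt$, which completes the proof.

For $\Gamma=0$, the stored entanglement can be dispensed with in a long experiment by the recycling method of Bennett *et al.* [20]. One dilutes Bell pairs into $n$ copies of the state, lets each interact for a short time, concentrates the result, and repeats this $J$ times. The first supply is produced from ground states in a time independent of $J$.

To keep condition (17) in this scheme, truncate the state (15) at a high Fock level. This changes its moments and entropy gain arbitrarily little. It also makes the input moments bounded observables, so vanishing dilution errors do not affect them. Taking $n\to\infty$, then $J\to\infty$, and then the interaction time to zero gives $R/\ln2$ Bell pairs per unit time from a product state. By Eq. (18) and the asymptotic continuity of $E_F$, this is the noiseless capacity.

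**Dependence on energy and temperature.** Suppose that the mean phonon number, averaged over time and over the two particles, is at most $\bar n>0$. The averaged variances then sum to at most $2\bar n+1$. Maximizing Eq. (2) under this condition gives the exact energy-constrained rate

$$
R_{\bar n}=\max_{\substack{r\ge0\\ \cosh r\le2\bar n+1}}\left[2\bar n+1+\sqrt{(2\bar n+1)^2-\cosh^2r}\,\right](g-\Gamma e^r)\tanh r\,\ln\coth\frac r2. \tag{33}
$$

If only the root-mean-square position spread $\Delta x$ is limited, Eq. (2) becomes, in physical units,

$$
R=\frac{4Gm^2\Delta x^2}{\hbar d^3}\,\max_{r\ge0}\left(1-\frac T{T_c}e^r\right)\tanh r\,\ln\coth\frac r2. \tag{34}
$$

At $T=0$ this equals $1.9123\times2Gm^2\Delta x^2/(\hbar d^3)$ ebits per unit time. The constant is that of the two-qubit Ising interaction [18,21]. The value matches the large-distance capacity of Ref. [10], with the confinement radius replaced by $\Delta x$. Here it is reached by a Gaussian state of finite energy, with $\cosh r\approx1.20$.

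For example, take $m=10^{-15}$ kg, $d=10^{-4}$ m and $\Delta x=1\,\mu$m. No protocol then produces one ebit in less than about $4\times10^5$ s.

For $T\ge T_c$ the rate vanishes, which recovers the threshold of Refs. [7–9]. Below it, subtracting the classically reproducible part of the coupling, in the manner of Ref. [10], would give the noiseless rate multiplied by $1-T/T_c$. The factor $e^r$ makes Eq. (34) strictly smaller for every $0<T<T_c$.

The ratio of the two becomes unbounded near the threshold. For $\chi=1-T/T_c\to0$, only $r=O(\chi)$ contributes, and the maximized expression is $(\chi-r)\,r\ln(2/r)$ to leading order. Thus

$$
R=\frac{Gm^2\Delta x^2}{\hbar d^3}\,\chi^2\ln\frac1\chi\;\big[1+o(1)\big]. \tag{35}
$$

## VI. Summary

We have determined the largest gain of entanglement of formation available to two gravitationally coupled oscillators under white force noise. It is given by Eq. (2) at fixed variances and by Eq. (33) at fixed energy. It holds for all states and all LOCC control, without an expansion in the coupling or the time. Two-mode squeezed states with additional local squeezing are optimal. For the standard-form states of Ref. [5], Eq. (11) replaces the first-order bound by an exact one, which thermal states saturate at all times.

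These results concern the quadratic interaction and the frictionless noise model (4). Reaching the limit over a finite time uses fast local operations and, when noise is present, previously stored entanglement. For a noisy experiment that starts from a separable state, $R/\ln2$ is an upper bound on the rate of distillable Bell pairs. The exact value of that rate remains open.
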